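\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\bbS}{\mathbb S}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tX}{\widetilde X}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\tr}{tr}

\title[An elementary proof of Evert's theorem]{An elementary proof that
matrix convex sets can lack absolute extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of a theorem of Evert. Let $X$ be a tuple
of compact self-adjoint operators with no nonzero finite dimensional
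reducing subspace, and suppose $0$ is in the finite interior of its
noncommutative convex hull $K_X$. The theorem states that $K_X$ is closed,
bounded and matrix convex, and has no absolute extreme points.

Our proof uses only linear algebra and weak convergence in Hilbert space.
Closedness comes from a dimension count and one weak limit. The absence of
absolute extreme points comes from adjoining one vector to an isometry and
comparing traces.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in matrix convexity is to recover a set from as few extreme
points as possible. Webster and Winkler \cite{WW99} proved that matrix
extreme points generate every closed bounded matrix convex set, but these
points can be highly redundant. The absolute extreme points of Kleski
\cite{KLS14}, which are the finite dimensional counterparts of Arveson's
boundary representations \cite{A69}, form a smaller class. Evert \cite{E18}
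showed that this class can be empty. His examples are the noncommutative
convex hulls $K_X$ of certain tuples $X$ of compact operators. See
\cite{P22} for other examples and \cite{EPS24} for a survey.

Evert's proof has two parts. To show that $K_X$ is closed, he truncates $X$,
establishes an inclusion of free spectrahedra, applies the convex
Positivstellensatz of \cite{HKM12}, and twice passes to a weak limit. To
exclude absolute extreme points, he identifies $K_X$ with the matrix state
space of an operator system, determines that system, and appeals to theorems
of Kleski \cite{KLS14} and Arveson \cite{A08} on boundary representations.

Later authors returned to the second part. Kriel \cite[Section 6]{K19}
treats it through boundary representations, for a hull which is closed by
definition. Passer and Shalit \cite[Section 3]{PS19} use results of Farenick
\cite{F00} and of Davidson and Kennedy \cite{DK15} to show that a nonzero
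absolute extreme point of the matrix range of a compact tuple is a direct
summand of that tuple. One can also use the theorem of Evert, Helton, Klep
and McCullough \cite[Theorem 3.10]{EHKM18} which identifies absolute extreme
points with the irreducible points having only trivial dilations.

In this article we prove both parts directly from the definitions. We use
none of the results above, and no completely positive maps, operator systems
or representations of $C^*$-algebras. The analysis consists of the weak
sequential compactness of closed balls in Hilbert space and the fact that
compact operators turn weak convergence into norm convergence. We obtain
Evert's result in full as Theorem \ref{thm:main}, and with it the following
consequence.

\begin{cor}[Evert]
\label{cor:exists}
Some nonempty closed bounded matrix convex set of pairs of self-adjoint
matrices has no absolute extreme points.
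\end{cor}

Several of the ideas have earlier sources. The plan for closedness is
Evert's: bound the number of copies of $X$, take a weak limit, and use the
point $0$ to restore what is lost in the limit. We get the bound from
Carath\'eodory's argument applied to pairs $(R^*R,R^*XR)$, a device used for
matrix tuples by Kriel \cite[Section 1]{K19} and by Hartz and Lupini
\cite[Section 2]{HL21}. Applying it to the operator tuple $X$ itself removes
the truncation, the Positivstellensatz and one of the two limits. Dilations
by one row and column appear in \cite[Lemmas 3.5 and 3.12]{EHKM18}, where
characteristic polynomials play the role of our traces. The closest
precedent for our second part is the proof of \cite[Proposition 3.4]{PS19},
which dilates the point $0$ to a two dimensional compression of a multiple
of $X$ and then quotes \cite{EHKM18}.

The rest of this section fixes terminology and states the theorem.

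\subsection{Notation and Definitions}

Fix $g\in\N$ and a separable infinite dimensional complex Hilbert space
$\cH$. Write $\bbS_n$ for the real vector space of self-adjoint $n\times n$
matrices. Operations on tuples act coordinatewise. For example,
$V^*XV=(V^*X_1V,\dots,V^*X_gV)$. We write $Y\sim_u Z$ if $Z=U^*YU$ for some
unitary $U$. A vector $v$ is identified with the map $t\mapsto tv$ on $\C$,
so that $v^*h=\langle h,v\rangle$.

For $d\in\N\cup\{\infty\}$, let $\cH^d$ be the direct sum of $d$ copies of
$\cH$. If $X$ is a tuple of bounded self-adjoint operators on $\cH$, set
$\tX=X\oplus X\oplus\cdots$, acting on $\cH^\infty$. By self-adjointness, a
closed subspace is \df{reducing} for $X$ as soon as it is invariant under
every $X_i$.

\subsection{Matrix Convex Sets}

Let $K=(K(n))_n$, where $K(n)\subseteq\bbS_n^g$. A \df{matrix convex
combination} of points $Z^j\in K(n_j)$ is a tuple
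\begin{equation}
\label{eq:combination}
Y=\sum_{j=1}^r T_j^*Z^jT_j,\qquad\text{where } T_j:\C^n\to\C^{n_j}
\text{ and } \sum_{j=1}^r T_j^*T_j=I_n.
\end{equation}
The set $K$ is \df{matrix convex} if it contains all such tuples. It is
\df{closed} if every $K(n)$ is closed, and \df{bounded} if one constant $C$
satisfies $\sum_i Y_i^2\preceq CI$ for all $Y\in K$.

A point $Y\in K(n)$ is an \df{absolute extreme point} of $K$ if, in every
expression \eqref{eq:combination} with all $T_j\neq0$, each $Z^j$ satisfies
either $Z^j\sim_u Y$ or $Z^j\sim_u Y\oplus A^j$ for some $A^j\in K$.

\subsection{Main Result}

The \df{noncommutative convex hull} of a $g$-tuple $X$ of bounded
self-adjoint operators on $\cH$ is $K_X=(K_X(n))_n$, where
\[
K_X(n)=\{V^*\tX V \mid V:\C^n\to\cH^\infty \text{ is an isometry}\}.
\]
Following \cite{E18}, we say that \df{$0$ is in the finite interior of
$K_X$} if $v^*(I_d\otimes X)v=0$ for some $d\in\N$ and some unit vector
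$v\in\cH^d$. This implies $0\in K_X(1)$.

\begin{theorem}[{\cite[Theorem 1.2]{E18}}]
\label{thm:main}
Suppose that $X$ is a $g$-tuple of compact self-adjoint operators on $\cH$,
that no nonzero finite dimensional subspace reduces $X$, and that $0$ is in
the finite interior of $K_X$. Then $K_X$ is closed, bounded and matrix
convex, and it has no absolute extreme points.
\end{theorem}

\subsection{Guide to the Paper}

Section \ref{sec:closed} proves that $K_X$ is bounded, matrix convex and
closed. Section \ref{sec:extreme} rules out absolute extreme points and
finishes the proof of Theorem \ref{thm:main}. Section \ref{sec:example}
exhibits a pair $X$ satisfying the hypotheses, which gives Corollary
\ref{cor:exists}.

\section{The Noncommutative Convex Hull of a Compact Tuple}
\label{sec:closed}

We first rewrite the definition of $K_X$. For a linear map $R:\C^n\to\cH$,
put
\[
q(R)=(R^*R,\;R^*XR)\in\bbS_n^{g+1}.
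\]
Note that $q(RT)=T^*q(R)T$ for every matrix $T$ with $n$ rows. An isometry
$V:\C^n\to\cH^\infty$ is the same thing as a column of maps
$V_k:\C^n\to\cH$ with $\sum_kV_k^*V_k=I_n$. Hence
\begin{equation}
\label{eq:sum}
Y\in K_X(n)\iff (I_n,Y)=\sum_k q(V_k)\ \text{ for some } V_k:\C^n\to\cH.
\end{equation}
The sum may be finite or countable. It converges absolutely, since
$\sum_k\|V_k\|^2\le\sum_k\tr V_k^*V_k=n$.

\begin{lemma}
\label{lem:convex}
For every $g$-tuple $X$ of bounded self-adjoint operators on $\cH$, the set
$K_X$ is bounded and matrix convex.
\end{lemma}

\begin{proof}
Every $Y\in K_X$ satisfies $\|Y_i\|\le\|X_i\|$. If $Y$ is given by
\eqref{eq:combination} and $(I_{n_j},Z^j)=\sum_kq(V_{jk})$ for each $j$, then
$(I_n,Y)=\sum_{j,k}q(V_{jk}T_j)$, so $Y\in K_X$.
\end{proof}

We now come to the main result of the section.

\begin{prop}
\label{prop:closed}
Let $X$ be a $g$-tuple of compact self-adjoint operators on $\cH$ with
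$0\in K_X(1)$. Then $K_X$ is closed.
\end{prop}

\begin{proof}
Fix $n$ and let $m=\dim_\R\bbS_n^{g+1}$. Every finite sum $\sum_kq(R_k)$ in
$\bbS_n^{g+1}$ can be rewritten with $m$ terms, some possibly zero. Indeed,
more than $m$ terms satisfy a real linear relation
$\sum_k\lambda_kq(R_k)=0$, which we scale so that $\max_k\lambda_k=1$.
Replacing each $R_k$ by $\sqrt{1-\lambda_k}\,R_k$ preserves the sum and
removes a term.

Let $Y$ be in the closure of $K_X(n)$. By \eqref{eq:sum}, $(I_n,Y)$ is a
limit of finite sums of values of $q$. So there are maps
$R_{k,\ell}:\C^n\to\cH$ with
\[
\lim_{\ell\to\infty}\sum_{k=1}^m q(R_{k,\ell})=(I_n,Y).
\]
The first coordinate shows that these maps are uniformly bounded. Pass to a
subsequence along which their columns converge weakly. This gives maps
$R_1,\dots,R_m$ with $R_{k,\ell}h\to R_kh$ weakly for all $h\in\C^n$. As
$X_i$ is compact, $X_iR_{k,\ell}h\to X_iR_kh$ in norm, and therefore
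\[
\langle X_iR_{k,\ell}h,R_{k,\ell}h'\rangle\to\langle X_iR_kh,R_kh'\rangle
\qquad(h,h'\in\C^n).
\]
Also $\sum_k\|R_kh\|^2\le\lim_\ell\sum_k\|R_{k,\ell}h\|^2=\|h\|^2$.
Together these give
\[
\sum_{k=1}^m q(R_k)=(I_n-D,\,Y)\qquad\text{for some } D\succeq0.
\]

It remains to make up the defect $D$. Write $D=\sum_{j=1}^n\xi_j\xi_j^*$
with $\xi_j\in\C^n$. Since $0\in K_X(1)$, there are vectors $v_p\in\cH$ with
$\sum_pq(v_p)=(1,0)$. Then $\sum_pq(v_p\xi_j^*)=(\xi_j\xi_j^*,0)$, so
\[
\sum_{k=1}^m q(R_k)+\sum_{j,p}q(v_p\xi_j^*)=(I_n,Y).
\]
By \eqref{eq:sum}, $Y\in K_X(n)$.
\end{proof}

\section{Absence of Absolute Extreme Points}
\label{sec:extreme}

We next show that every point of $K_X$ is a corner of a point one size
larger, of which it is not a direct summand. Compactness plays no role here.

\begin{prop}
\label{prop:noextreme}
Let $X$ be a $g$-tuple of bounded self-adjoint operators on $\cH$ with no
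nonzero finite dimensional reducing subspace. Then $K_X$ has no absolute
extreme points.
\end{prop}

\begin{proof}
Let $Y=V^*\tX V$, where $V=(V_k)_k:\C^n\to\cH^\infty$ is an isometry. If the
range of $V$ were invariant under $\tX$, we would have $\tX V=VY$, that is,
$XV_k=V_kY$ for all $k$. The range of each $V_k$ would then be a finite
dimensional reducing subspace for $X$. This forces $V=0$, which is
impossible.

Hence there are an index $i$ and a unit vector $u\in\cH^\infty$, orthogonal
to the range of $V$, such that $u^*\tX_iV\neq0$. The map
$W=\begin{pmatrix}V&u\end{pmatrix}$ is an isometry on $\C^{n+1}$, so
\[
Z=W^*\tX W=\begin{pmatrix}Y&a\\a^*&b\end{pmatrix}\in K_X(n+1),
\qquad\text{with } a_i=V^*\tX_iu\neq0.
\]
If $J:\C^n\to\C^{n+1}$ is the inclusion, then $Y=J^*ZJ$ is an expression
\eqref{eq:combination} with one term.

Suppose $Y$ is an absolute extreme point. Then $Z\sim_uY\oplus c$ for some
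$c\in\R^g$. Comparing the traces of $Z_i$ and $Y_i\oplus c_i$ gives
$b_i=c_i$. Comparing the traces of their squares gives
\[
\tr Y_i^2+2\|a_i\|^2+b_i^2=\tr Y_i^2+c_i^2.
\]
Thus $a_i=0$, a contradiction.
\end{proof}

The main theorem follows at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The finite interior hypothesis gives $0\in K_X(1)$. Apply Lemma
\ref{lem:convex} and Propositions \ref{prop:closed} and
\ref{prop:noextreme}.
\end{proof}

\begin{remark}
The proofs work unchanged over real Hilbert spaces. They use the finite
interior hypothesis only through the condition $0\in K_X(1)$, and this
condition cannot be dropped. Indeed, if $X$ is compact and $(e_k)$ is an
orthonormal sequence, then the points $e_k^*Xe_k\in K_X(1)$ tend to $0$. So
for compact $X$, the set $K_X$ is closed if and only if $0\in K_X(1)$. This
parallels the criterion of de Barra, Giles and Sims \cite{BGS72} for the
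numerical range of a compact operator to be closed.
\end{remark}

\section{An Example}
\label{sec:example}

We close with a pair to which Theorem \ref{thm:main} applies. It is a
variant of the diagonal operator and weighted shift in
\cite[Section 5]{E18}. Taking the first diagonal entry to be zero makes the
perturbation used there unnecessary.

\begin{prop}
\label{prop:example}
Let $(e_k)_{k\ge1}$ be an orthonormal basis of $\cH$, define $S$ by
$Se_k=e_{k+1}/k$, and set
\[
X_1=\operatorname{diag}\bigl(0,\tfrac12,\tfrac13,\tfrac14,\dots\bigr),
\qquad X_2=S+S^*.
\]
Then $X=(X_1,X_2)$ satisfies the hypotheses of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Both operators are compact and self-adjoint, and $e_1^*Xe_1=0$. Suppose $M$
is a nonzero finite dimensional reducing subspace. Then $M$ is spanned by
eigenvectors of $X_1$. The diagonal entries of $X_1$ are distinct, so $M$ is
spanned by finitely many of the $e_k$. If $k$ is the largest index that
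occurs, then $\langle X_2e_k,e_{k+1}\rangle=1/k$ shows that $X_2e_k\notin M$,
a contradiction.
\end{proof}

Corollary \ref{cor:exists} follows by applying Theorem \ref{thm:main} to
this pair.

\end{document}
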